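\documentclass[10pt,pra,aps,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\bs}{\boldsymbol}
\newcommand{\ve}{\varepsilon}
\newcommand{\ua}{\uparrow}
\newcommand{\da}{\downarrow}

\begin{document}

\title{Damping of first and second sound by spin phonons in partially condensed Bose mixtures}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine the viscosities, the thermal conductivity, and the damping of first and second sound in a balanced two-component Bose condensate. Our results hold to leading order in the gas parameter $na^3$, at any fixed ratio of temperature to interaction energy. Since the symmetry between the components forbids Landau damping of spin phonons, dissipation is dominated by spin phonons with energies far below the temperature. We solve their transport equation exactly. The shear viscosity per particle diverges as $(na^3)^{-1/4}$, and at low temperatures the viscosity and the thermal conductivity scale as $T^{-3}$ and $T^{-4}$. Moreover, both sounds are damped as $\omega^{7/4}$ over a wide range of hydrodynamic frequencies, and the viscosity has a peak of the form $|P|^{-2/3}$ as a function of the polarization.
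\end{abstract}

\maketitle

\section{Introduction}

Sound is one of the most informative probes of a superfluid. The velocities of first and second sound reflect the thermodynamics, whereas their damping measures the transport coefficients of the two-fluid model \cite{Khalatnikov}. For a single-component Bose gas these coefficients have been obtained from kinetic theory \cite{KD,NG}, and both sounds have been observed in a uniform gas \cite{Hilker}.

A mixture of two condensates supports spin sound in addition. The form of its hydrodynamic equations has long been known \cite{AB,HoShenoy}, and spin superfluidity and spin sound have been seen in sodium \cite{Fava,Kim}. Microscopic work has addressed the thermodynamics \cite{Ota}, the kinetic equations at high temperatures \cite{NW}, the decay of density phonons into spin phonons at zero temperature \cite{RP}, and the ac spin conductivity \cite{Sekino}. The hydrodynamic modes of the balanced mixture were calculated by Armaitis, Stoof, and Duine \cite{ASD}. Their theory retains spin drag as the only source of dissipation, so that first and second sound are undamped. To our knowledge, the coefficients that damp these two modes have not been calculated for a mixture in the Bogoliubov regime.

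In this paper we calculate them, and find that they differ parametrically from those of a single condensate. The reason is that long-wavelength spin phonons live so long that the transport integrals diverge if only three-phonon collisions are kept. Such a divergence, and its removal by four-phonon processes, was discovered by Pomeranchuk for longitudinal phonons in isotropic solids \cite{Pomeranchuk}. In crystals it is weakened by anisotropy \cite{Herring}, and its influence on second sound was discussed in Ref.\ \cite{Gurzhi}. We show that in a balanced mixture the divergence is enforced by symmetry, and that the resulting transport problem has a closed solution. For the latter we use the Mellin-transform method developed for wave turbulence by Balk and Zakharov \cite{BZ} (see also Ref.\ \cite{Escobedo}).

In Sec.\ II we derive the quasiparticle interactions, and in Sec.\ III the relaxation of spin phonons. In Sec.\ IV we couple these phonons to the hydrodynamic fields and solve their kinetic equation. Section V contains the transport coefficients and the damping of the modes, and Sec.\ VI our conclusions.

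\section{Microscopic theory}

In this section we obtain the amplitudes needed for the collision integrals. We consider a uniform three-dimensional gas with total density $n$, equal masses $m$, and mass density $\rho=mn$, and we set $\hbar=k_B=1$. The intraspecies coupling is $g=4\pi a/m$ and the interspecies coupling is $g_{\ua\da}=\gamma g$, with $0<\gamma<1$. The density ($+$) and spin ($-$) branches of the balanced gas have the energies
\begin{equation}
E_\pm^2=\ve_p(\ve_p+2mc_\pm^2),\qquad mc_\pm^2=\tfrac12(1\pm\gamma)gn,
\end{equation}
where $\ve_p=p^2/2m$. We define $r=c_-/c_+<1$. Our small parameter is
\begin{equation}
\lambda=(mc_+)^3/n\propto\sqrt{na^3},
\end{equation}
and we take $\lambda\to0$ at fixed $\gamma$ and fixed $T/mc_+^2$. In this limit the quasiparticles are sharp, and we describe them by the Boltzmann equation with golden-rule rates.

\subsection{General binary mixture}

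On-shell tree amplitudes do not depend on the parametrization of the fields. We therefore use the densities $n_\sigma$ and the velocities $\bs v_\sigma$, with $\sigma=\pm1$ for $\ua,\da$. The energy density is
\begin{equation}
\sum_\sigma\left[\frac{mn_\sigma v_\sigma^2}{2}+\frac{(\bs\nabla n_\sigma)^2}{8mn_\sigma}\right]+\frac12\sum_{\sigma\sigma'}g_{\sigma\sigma'}n_\sigma n_{\sigma'} .
\label{eq:H}
\end{equation}
We expand around a uniform state with polarization $P$ and counterflow $\bs w$, that is, $n_\sigma=n(1+\sigma P)/2$ and $\bs v_\sigma=\sigma\bs w$. For a mode with frequency $\omega$, momentum $\bs p$, and density amplitudes $\nu_\sigma$, we put $\omega_\sigma=\omega-\sigma\bs p\cdot\bs w$. The velocity amplitudes are then $\bs p\,\omega_\sigma\nu_\sigma/n_\sigma p^2$, and
\begin{equation}
\omega_\sigma^2\nu_\sigma=\ve_p^2\nu_\sigma+2\ve_pn_\sigma\sum_{\sigma'}g_{\sigma\sigma'}\nu_{\sigma'} .
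\label{eq:modes}
\end{equation}
One quantum per unit volume corresponds to $\sum_\sigma|\omega_\sigma|\nu_\sigma^2/n_\sigma\ve_p=1$.

Only the first sum in Eq.\ \eqref{eq:H} has cubic terms. We count all three quasiparticles as incoming, so that an outgoing one has $(\omega,\bs p)$ reversed. Inserting the modes then gives the amplitude
\begin{equation}
\mathcal M=\sum_\sigma\frac{\nu_{\sigma1}\nu_{\sigma2}\nu_{\sigma3}}{n_\sigma^2}\,F(\omega_{\sigma1},\omega_{\sigma2},\omega_{\sigma3}),
\label{eq:M}
\end{equation}
where
\begin{equation}
F(\omega_1,\omega_2,\omega_3)=\sum_{i<j}\bs p_i\cdot\bs p_j\left[\frac{m\omega_i\omega_j}{p_i^2p_j^2}+\frac1{4m}\right].
\end{equation}

\subsection{Nearly balanced mixture}

To first order in $P$ and $\bs w$, the frequencies of branch $b=\pm1$ remain $\pm E_b$. The solution of Eq.\ \eqref{eq:modes} is
\begin{align}
\begin{pmatrix}\nu_\ua\\ \nu_\da\end{pmatrix}&=\frac12\sqrt{\frac{n\ve_p}{E_b}}\begin{pmatrix}1+\xi\\ b(1-\xi)\end{pmatrix},
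\label{eq:nu}\\
\xi&=\frac P2+b\left[\frac{P}{2\gamma}+\frac{\omega\,\bs p\cdot\bs w}{\ve_p\,g_{\ua\da}n}\right].
\end{align}
We call a process even or odd according to the sign of $b_1b_2b_3$. With $Z=\prod_j\ve_j/E_j$, Eq.\ \eqref{eq:M} becomes
\begin{align}
\mathcal M_{\rm even}&=\sqrt{Z/n}\;F,
\label{eq:even}\\
\mathcal M_{\rm odd}&=\sqrt{Z/n}\;\left(PAF+\bs w\cdot\bs G\right),
\label{eq:odd}
\end{align}
where
\begin{align}
A&=\frac12\left(\frac{b_1+b_2+b_3}{\gamma}-1\right),\\
\bs G&=\sum_j\bs p_j\left[\frac{b_j\omega_jF}{\ve_j\,g_{\ua\da}n}-\frac{\partial F}{\partial\omega_j}\right].
\end{align}
In the balanced gas at rest the odd amplitudes vanish. This selection rule \cite{RP} follows from the symmetry $\ua\leftrightarrow\da$ and is therefore exact.

\section{Relaxation of soft spin phonons}

In this section we consider a soft spin phonon, by which we mean that $k\ll mc_-$ and $k\ll T/c_-$. In a single-component gas such a phonon is absorbed by thermal quasiparticles at the Landau rate, which is linear in $k$ \cite{PS}.

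In the balanced mixture, absorption by a quasiparticle that stays on its branch is an odd process and is forbidden. If the quasiparticle changes its branch, the gap $E_+(p)-E_-(p)$ must be bridged. This requires either $p\sim k$, or $p\gtrsim mg_{\ua\da}n/k$, where the occupation is exponentially small. Moreover, a soft spin phonon cannot emit a density phonon, because $c_-<c_+$. The only remaining three-quasiparticle process is thus the fusion of two soft spin phonons into a density phonon.

\subsection{Three-phonon fusion}

Let the spin phonons have momenta $\bs k$ and $\bs k'$ enclosing an angle $\theta$, and write $k'=ke^y$. Energy conservation requires $q=|\bs k+\bs k'|=r(k+k')$, or
\begin{equation}
\cos\theta=r^2-(1-r^2)\cosh y,\qquad \cosh y\le1/\gamma .
\label{eq:cos}
\end{equation}
For phonons we have $F=m[c_-^2\cos\theta+c_+^2(1+\cos\theta)]\equiv mc_-^2f$, and therefore
\begin{equation}
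|\mathcal M|^2=\frac{kk'q\,c_-^2f^2}{8\rho c_+},\qquad
f=\frac{4(1-\gamma\cosh y)}{1-\gamma^2}-1 .
\end{equation}
Since all occupations are large, the collision integral is
\begin{align}
\partial_tN_{\bs k}={}&-2\pi\int\frac{d^3k'}{(2\pi)^3}|\mathcal M|^2\,\delta(c_-k+c_-k'-c_+q)\nonumber\\
&\times\left[N_{\bs k}N_{\bs k'}-N^+_{\bs q}(N_{\bs k}+N_{\bs k'})\right].
\end{align}
We put $N_{\bs k}=(T/c_-k)(1+\phi_{\bs k})$. The density phonon is kept in equilibrium, $N^+_{\bs q}=T/c_+q$, which we justify below. Linearizing and using $d\cos\theta=q\,dq/kk'$, we find $\partial_t\phi=-L\phi$ with
\begin{equation}
L\phi=\frac{Tr^4}{16\pi\rho c_-}\int dk'\,k'(k+k')f^2\left(k\phi_{\bs k}+k'\overline{\phi_{\bs k'}}\right).
\end{equation}
The bar denotes the average over the azimuth of $\bs k'$ around $\bs k$.

On a spherical harmonic of order $l$, this operator acts as
\begin{equation}
L_l\phi=k^4\!\int\! d\mu\left[e^{5y/2}\phi(k)+e^{7y/2}P_l(\cos\theta)\phi(ke^y)\right],
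\label{eq:Ll}
\end{equation}
where $P_l$ is a Legendre polynomial and
\begin{equation}
d\mu=\frac{Tr^4}{8\pi\rho c_-}\,f^2\cosh(y/2)\,dy
\end{equation}
is an even measure on the interval in Eq.\ \eqref{eq:cos}. The first term of Eq.\ \eqref{eq:Ll} is the out-scattering rate $W_\infty k^4$, with $W_\infty=\int d\mu\cosh(5y/2)$. The second term is of the same order, so a relaxation-time approximation is not sufficient.

We take the scalar product with the measure $d^3k/(2\pi)^3$. The quadratic form of $L_l$ is then a convolution in $\ln k$ for the function $k^{7/2}\phi$. Its Fourier symbol is
\begin{equation}
W_l(\tau)=\int d\mu\left[\cosh\frac{5y}{2}+P_l(\cos\theta)\cos\tau y\right].
\label{eq:W}
\end{equation}
With $\beta=\int d\mu/W_\infty<1$, we have $|W_l-W_\infty|\le\beta W_\infty$. Hence, as operators,
\begin{equation}
(1-\beta)W_\infty k^4\le L\le(1+\beta)W_\infty k^4 .
\label{eq:Lbounds}
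\end{equation}
A transport integral of the type $\int k^2dk/k^4$ thus diverges at small $k$, and we must go to the next order in $\lambda$.

\subsection{Four-quasiparticle processes}

At the next order the soft phonon collides with three thermal quasiparticles. For these it acts as a uniform background. According to Eq.\ \eqref{eq:nu}, one quantum has the amplitudes
\begin{equation}
P=\sqrt{k/2\rho c_-},\qquad \bs w=c_-P\hat{\bs k}.
\label{eq:soft}
\end{equation}
The four-point amplitude for $k\to0$ is therefore Eq.\ \eqref{eq:odd} evaluated with Eq.\ \eqref{eq:soft}. Indeed, the quartic vertex is the derivative of the cubic vertex with respect to the background, and the three exchange diagrams are the corrections $\xi$ to the three external lines. No pole appears as $k\to0$, since absorbing the phonon moves a line to the other branch.

The phonon can be absorbed in $1\to2+3$ or in $2+3\to1$. In both cases absorption minus emission gives the factor $(c_-k/T)N_1(1+N_2)(1+N_3)$, where $N_j$ are Bose functions. We include a factor $1/2$ for the pair $(2,3)$ and average over orientations. The relaxation rate of $\phi_{\bs k}$ is then $2Dk^2$, with
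\begin{align}
D={}&\frac{\pi}{2\rho nT}\sum_{b_1b_2b_3=-1}\int\frac{d^3p_2\,d^3p_3}{(2\pi)^6}\,\delta(E_1-E_2-E_3)\nonumber\\
&\times N_1(1+N_2)(1+N_3)\,Z\left[A^2F^2+\frac{c_-^2G^2}{3}\right].
\label{eq:D}
\end{align}
The integral converges, since $F$ and $\bs G$ stay bounded at small momenta. It is positive, since the convex spin branch allows the channel with three spin quasiparticles. Rescaling the momenta shows that $D=\lambda^2/m$ times a function of $\gamma$ and $T/mc_+^2$.

Spin sound thus has the dispersion $\omega=c_-k-iDk^2$, which is the form found in Ref.\ \cite{ASD}. We cannot take $D$ from the Hartree-Fock spin-drag rate of that work, however, because in our regime the spin current is off-diagonal in the branch index \cite{Sekino}.

For $T\ll mc_-^2$ all participants are phonons, and Eq.\ \eqref{eq:D} scales as
\begin{equation}
D=\mathcal D(r)\,T^7/\rho^2c_-^8 .
\label{eq:DlowT}
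\end{equation}
The channel with three spin phonons is then collinear, with $F=3mc_-^2$, $A=-(2+r^2)/(1-r^2)$, and $G=6mc_-(1+2r^2)/(1-r^2)$. Using $d^3p_2d^3p_3\to8\pi^2p_1p_2p_3\,dp_1dp_2dp_3$, its contribution to $\mathcal D$ is
\begin{equation}
\frac{J}{128\pi^3}\,\frac{9(2+r^2)^2+12(1+2r^2)^2}{(1-r^2)^2},
\end{equation}
where
\begin{align}
J&=\int_0^\infty\!\!\int_0^\infty\frac{x^2z^2(x+z)^2\,dx\,dz}{(e^{x+z}-1)(1-e^{-x})(1-e^{-z})}\nonumber\\
&=\sum_{i,j\ge1}\min(i,j)\left[\frac{96}{i^5j^3}+\frac{72}{i^4j^4}\right]\simeq205 .
\end{align}
The other open channel involves two density phonons. Its momenta are of order $T/c_+$ instead of $T/c_-$, and for small $r$ it is smaller by a factor of order $r^8$. Hence $\mathcal D(0)=3J/8\pi^3$.

\subsection{Separation of scales}

We now measure momenta in units of $mc_+$ and rates in units of $mc_+^2$. The collision operator of the soft spin phonons is
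\begin{equation}
\mathcal L=2Dk^2+L\sim\lambda^2k^2+\lambda k^4 .
\end{equation}
The two terms are comparable at
\begin{equation}
k_*=\sqrt{2D/W_\infty}\sim\lambda^{1/2},\qquad \Gamma_*=2Dk_*^2\sim\lambda^3 .
\end{equation}
These phonons are indeed soft. They contribute $k_*^3/\Gamma_*\sim\lambda^{-3/2}$ to a transport integral.

Everything that we have left out is of higher order. First, thermal quasiparticles relax at a rate $\sim\lambda$ through even processes, which conserve only energy and momentum. They contribute $\sim\lambda^{-1}$. Second, a soft density phonon is Landau damped at a rate $\sim\lambda q$, which causes no divergence. Its deviation from equilibrium is smaller than $\phi$ by $k_*^3$, as we assumed. Third, the curvature of the dispersion and the quantum corrections to the occupations change $L$ by a relative amount $k_*^2$. Finally, four-quasiparticle processes with several soft phonons give rates $\lesssim\lambda^2k^4$, and processes with more thermal participants give $\lambda^3k^2$. The soft spin phonons thus determine the transport coefficients up to relative corrections of order $\lambda^{1/2}$.

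\section{Hydrodynamic theory for a balanced binary mixture}

We now couple the soft phonons to the in-phase motion, at frequencies $\omega\ll\lambda$ for which the thermal quasiparticles are in local equilibrium. By symmetry the out-of-phase motion decouples.

\subsection{Ideal modes and kinetic equation}

To leading order, the entropy density $S$ and the normal mass density $\rho_n$ are those of the ideal quasiparticle gas,
\begin{align}
S&=\sum_b\int\frac{d^3p}{(2\pi)^3}\left[(1+N)\ln(1+N)-N\ln N\right],\\
\rho_n&=-\frac13\sum_b\int\frac{d^3p}{(2\pi)^3}\,p^2\frac{\partial N}{\partial E_b}\sim\lambda\rho .
\end{align}
We define $C=T\partial S/\partial T$, $\alpha=C/S$, and $u^2=TS/\rho_n$. Note that $S$ equals $\rho^{3/2}$ times a function of $T/\rho$.

In terms of $\tilde\rho=\delta\rho/\rho$ and $\tilde T=\delta T/T$, the ideal two-fluid equations \cite{Khalatnikov} reduce for $\rho_n\ll\rho$ to
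\begin{gather}
\partial_t\tilde\rho+\bs\nabla\cdot\bs v_s=0,\qquad \partial_t\bs v_s+c_+^2\bs\nabla\tilde\rho=0,\\
\partial_t\left[\alpha\tilde T+(\tfrac32-\alpha)\tilde\rho\right]+\bs\nabla\cdot\bs v_n=0,
\label{eq:entropy}\\
\partial_t(\bs v_n-\bs v_s)+u^2\bs\nabla\tilde T=0 .
\label{eq:counter}
\end{gather}
Second sound has $c_2^2=u^2/\alpha$, with $\tilde\rho=v_s=0$ and $v_n=\alpha c_2\tilde T$. First sound has $c_1=c_+$, with $v_s=c_1\tilde\rho$ and
\begin{align}
\Theta\equiv\frac{\tilde T}{\tilde\rho}&=\left(1-\frac1{2\alpha}\right)\frac{c_1^2}{c_1^2-c_2^2},\\
\Upsilon\equiv\frac{v_n}{v_s}&=1+\left(\alpha-\frac12\right)\frac{c_2^2}{c_1^2-c_2^2}.
\end{align}
We exclude the narrow avoided crossing at $c_1\simeq c_2$. For $T\to0$ these velocities agree with Ref.\ \cite{ASD}.

A soft spin phonon has the local energy $c_-k+\bs k\cdot\bs v_s$, with $c_-\propto\sqrt\rho$. Its local equilibrium occupation is $N_0=T/[c_-k+\bs k\cdot(\bs v_s-\bs v_n)]$. With $N=N_0(1+\phi)$, the linearized Boltzmann equation is
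\begin{equation}
(\partial_t+c_-\hat{\bs k}\cdot\bs\nabla+\mathcal L)\phi=X,
\label{eq:boltz}
\end{equation}
where $X=-d\ln N_0/dt$ is taken along a ray. Using Eq.\ \eqref{eq:counter}, we obtain
\begin{equation}
X=\partial_t\Big(\frac{\tilde\rho}{2}-\tilde T\Big)+\frac{u^2-c_-^2}{c_-}\hat{\bs k}\cdot\bs\nabla\tilde T-\hat k_i\hat k_j\partial_jv_{n,i},
\label{eq:X}
\end{equation}
which does not depend on $|\bs k|$. The entropy of a classical mode is $\ln N$, so the dissipated power per volume is
\begin{equation}
Q=T\int\frac{d^3k}{(2\pi)^3}\,\phi\,\mathcal L\phi .
\label{eq:Q}
\end{equation}

For $\omega\ll\Gamma_*$ the derivatives on the left of Eq.\ \eqref{eq:boltz} can be dropped. Splitting $X$ into harmonics $X_l$ then gives
\begin{equation}
Q=\frac{T}{2\pi^2}\sum_{l=0}^2I_l\,\langle X_l^2\rangle,\qquad I_l=\int_0^\infty k^2\phi_l\,dk,
\label{eq:QI}
\end{equation}
where the brackets denote the angular average and
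\begin{equation}
(Bk^{4-h}+L_l)\phi_l=1 .
\label{eq:problem}
\end{equation}
Here $h=2$ and $B=2D$. We keep $2\le h\le4$ general for later use.

\subsection{Exact solution}

From Eq.\ \eqref{eq:Ll} we have $L_lk^{-s}=\mathcal W(s)k^{4-s}$, with
\begin{equation}
\mathcal W(s)=W_\infty\left[1+\int dy\,U(y)e^{(s-7/2)y}\right]
\end{equation}
and $U\,dy=P_l\,d\mu/W_\infty$. In particular, $\mathcal W(7/2+i\tau)=W_l(\tau)$.

The function $U$ is even and bounded. By the definition of $W_\infty$, it obeys $\int|U|e^{ty}dy<1$ for $|t|<5/2$. The convolution series $V=U-U*U/2+U*U*U/3-\dots$ therefore converges to a bounded even function that is integrable with each of these weights. It follows that
\begin{equation}
\ln\frac{\mathcal W(s)}{W_\infty}=\int dy\,V(y)e^{(s-7/2)y}
\label{eq:logW}
\end{equation}
for $1<{\rm Re}\,s<6$.

We now define $\Psi(s)$ by
\begin{equation}
\ln\Psi(s)=\int dy\,V(y)\,\frac{e^{(s+h-7/2)y}-e^{y/2}}{1-e^{hy}} .
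\label{eq:Psi}
\end{equation}
This function is analytic for $1-h<{\rm Re}\,s<6$, and $\Psi(4-h)=1$. By Eq.\ \eqref{eq:logW} it satisfies $W_\infty\Psi(s)=\mathcal W(s+h)\Psi(s+h)$. Near $y=0$ the fraction is bounded by a constant times $\min(1+|s|,1/|y|)$, so $\Psi$ grows at most as a power of $|{\rm Im}\,s|$.

Consequently, the function
\begin{equation}
\Phi(s)=\frac{\pi}{hB}\left(\frac{B}{W_\infty}\right)^{z}\frac{\Psi(s)}{\sin\pi z},\qquad z=\frac{s-4+h}{h},
\end{equation}
decays exponentially in $|{\rm Im}\,s|$. It obeys $\mathcal W(s+h)\Phi(s+h)=-B\Phi(s)$ and has a pole with residue $1/B$ at $s=4-h$. We claim that
\begin{equation}
\phi_l(k)=\int_{{\rm Re}\,s=s_0}\frac{ds}{2\pi i}\,\Phi(s)k^{-s}
\end{equation}
solves Eq.\ \eqref{eq:problem}, with $s_0$ slightly below $4$. Indeed, applying $L_l$ under the integral and shifting $s\to s+h$ in that term turns the left side of Eq.\ \eqref{eq:problem} into
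\begin{equation}
\left(\int_{{\rm Re}\,s=s_0}-\int_{{\rm Re}\,s=s_0-h}\right)\frac{ds}{2\pi i}\,B\Phi(s)k^{4-h-s}=1,
\end{equation}
since only the pole at $s=4-h$ lies between the contours.

The poles at $4-h$ and $4$ show that $\phi_l\propto k^{h-4}$ for small $k$ and $\phi_l\propto k^{-4}$ for large $k$. The dissipation is therefore finite. By the positivity in Eq.\ \eqref{eq:Lbounds}, no other solution has this property.

It remains to evaluate $I_l=\Phi(3)$. At $s=3$ the fraction in Eq.\ \eqref{eq:Psi} is minus
\begin{equation}
\frac{\sinh[(h-1)y/2]}{\sinh(hy/2)}=\frac1h\int\frac{\sin(\pi/h)\,e^{i\tau y}\,d\tau}{\cosh(2\pi\tau/h)-\cos(\pi/h)} .
\end{equation}
Performing the $y$ integral with Eq.\ \eqref{eq:logW}, we arrive at
\begin{equation}
I_l=\frac{\pi}{h\sin(\pi/h)}\,B^{-1/h}\,\overline W_{l,h}^{\,-1+1/h},
\label{eq:I}
\end{equation}
where
\begin{equation}
\ln\overline W_{l,h}=\frac{\sin(\pi/h)}{h-1}\int_{-\infty}^\infty\frac{\ln W_l(\tau)\,d\tau}{\cosh(2\pi\tau/h)-\cos(\pi/h)} .
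\label{eq:Wbar}
\end{equation}
The weight in Eq.\ \eqref{eq:Wbar} integrates to one. The entire effect of in-scattering is thus to replace $W_\infty$ by a geometric mean of $W_l(\tau)$.

\section{Results}

In this section we first give the transport coefficients and the damping of sound at the lowest frequencies. We then turn to higher frequencies and to a slightly imbalanced gas.

\subsection{Transport coefficients and collective modes}

For the balanced gas, Eq.\ \eqref{eq:I} reads
\begin{equation}
I_l=\frac{\pi}{2\sqrt{2D\overline W_l}},\qquad
\ln\overline W_l=\int_{-\infty}^\infty\frac{\ln W_l(\tau)}{\cosh\pi\tau}\,d\tau .
\label{eq:Ibal}
\end{equation}
We compare Eq.\ \eqref{eq:QI} with the dissipation function of the two-fluid model \cite{Khalatnikov},
\begin{align}
Q={}&2\eta\,e_{ij}e_{ij}+\frac{\kappa}{T}(\bs\nabla T)^2+\zeta_2(\bs\nabla\cdot\bs v_n)^2\nonumber\\
&+2\zeta_1(\bs\nabla\cdot\bs v_n)(\bs\nabla\cdot\bs j')+\zeta_3(\bs\nabla\cdot\bs j')^2 .
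\end{align}
Here $e_{ij}$ is the traceless symmetric part of $\partial_jv_{n,i}$, and $\bs j'\simeq\rho(\bs v_s-\bs v_n)$.

From Eq.\ \eqref{eq:X} we have $\langle X_2^2\rangle=2e_{ij}e_{ij}/15$ and $\langle X_1^2\rangle=(u^2-c_-^2)^2(\bs\nabla\tilde T)^2/3c_-^2$. Eliminating the time derivatives with the ideal equations also gives
\begin{equation}
X_0=\frac12\left(\frac13-\frac1\alpha\right)\left(\bs\nabla\cdot\bs v_n+\frac{3}{\rho}\bs\nabla\cdot\bs j'\right).
\end{equation}
The five transport coefficients are therefore
\begin{gather}
\eta=\frac{T}{60\pi\sqrt{2D\overline W_2}},\qquad
\kappa=\frac{(u^2-c_-^2)^2}{12\pi c_-^2\sqrt{2D\overline W_1}},
\label{eq:main1}\\
\zeta_2=\frac{\rho\zeta_1}{3}=\frac{\rho^2\zeta_3}{9}=\frac\zeta4,\qquad
\zeta=\frac{T(1/\alpha-1/3)^2}{4\pi\sqrt{2D\overline W_0}} .
\label{eq:main2}
\end{gather}
Together with Eqs.\ \eqref{eq:W} and \eqref{eq:D}, these formulas are our main result. They involve only explicit integrals.

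Since $D\propto\lambda^2$ and $\overline W_l\propto\lambda$, we find at fixed $T/gn$ that
\begin{equation}
\eta/n\propto(na^3)^{-1/4}.
\end{equation}
In a single condensate only the thermal contribution is present, and $\eta/n$ tends to a finite limit. Note also that $D$ cancels from all ratios of the coefficients. In particular, the second viscosities obey $\zeta_2:\rho\zeta_1:\rho^2\zeta_3=1:3:9$.

The damping rate of a sound wave is the mean dissipated power divided by twice the energy density. The latter is $\rho c_1^2|\tilde\rho|^2/2$ for first sound and $CT|\tilde T|^2/2$ for second sound. At wave number $K$ and for $\omega\ll\Gamma_*$, we thus have $\omega=c_jK-iD_jK^2$ with
\begin{align}
D_1&=\frac1{2\rho}\left[\frac43\eta\Upsilon^2+\zeta\Big(\Upsilon-\frac32\Big)^2+\frac{\kappa T}{c_1^2}\Theta^2\right],\\
D_2&=\frac{1}{2\rho_n}\left(\frac43\eta+\zeta\right)+\frac{\kappa}{2C}.
\end{align}

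We now let $T\ll mc_-^2$, after the limit $\lambda\to0$. Then $\alpha\to3$, so that $\zeta/\eta\to0$, and
\begin{equation}
u^2-c_-^2\to c_-^2\,\frac{r^3(1-r^2)}{1+r^5}.
\end{equation}
Using Eq.\ \eqref{eq:DlowT} and $\overline W_l\propto T$, we obtain
\begin{equation}
\eta\propto T^{-3},\quad\kappa\propto T^{-4},\quad D_1\propto T^{-3},\quad D_2\propto T^{-7}.
\end{equation}

Close to demixing ($r\to0$) the prefactors are elementary. With $y\simeq2rt$ and $|t|\le1$, we have $f\to1-2t^2$ and $\cos\theta\to-1$, so that $\overline W_2\to7Tr^5/15\pi\rho c_-$. Restoring the units,
\begin{align}
\eta&\to\frac{\pi}{60}\sqrt{\frac{20}{7J}}\;\frac{\hbar^{5/2}\rho^{3/2}c_-^2c_+^{5/2}}{(k_BT)^3},
\end{align}
where the numerical factor is $6.2\times10^{-3}$. Heat conduction is negligible in this limit, and $D_2\to2\eta/3\rho_n$.

\subsection{Sound at higher frequencies}

The quadratic damping law requires $\omega\ll\lambda^3$, whereas the sound modes exist for all $\omega\ll\lambda$. In the window between these scales we must keep the derivatives in Eq.\ \eqref{eq:boltz}. Let $x$ be the cosine of the angle between $\bs k$ and the direction of propagation. For a wave with velocity $c_j$ we then have $(\mathcal L-i\Omega)\phi=-i\omega Y$, where $\Omega=\omega(1-xc_-/c_j)$ and
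\begin{equation}
Y(x)=\frac{\tilde\rho}{2}-\tilde T-\frac{u^2-c_-^2}{c_jc_-}\,\tilde T\,x+\frac{v_n}{c_j}x^2 .
\end{equation}
We normalize first sound to $\tilde\rho=1$ and second sound to $\tilde T=1$. Equation \eqref{eq:Q} then gives the damping rates
\begin{equation}
\Gamma_1=\frac{T\omega^2R}{2\rho c_1^2},\qquad\Gamma_2=\frac{\omega^2R}{2C},
\label{eq:Gammas}
\end{equation}
where $R={\rm Re}\,(Y,(\mathcal L-i\Omega)^{-1}Y)$ is evaluated for the respective mode.

The streaming term mixes the harmonics, but $R$ can be bounded as in Ref.\ \cite{CG}. For $M=\mathcal L-i\Omega$, the Hermitian part of $M^{-1}$ is
\begin{equation}
(M^\dagger\mathcal L^{-1}M)^{-1}=(\mathcal L+\Omega\mathcal L^{-1}\Omega)^{-1}.
\end{equation}
By Eq.\ \eqref{eq:Lbounds}, $\mathcal L$ lies between the two multiplication operators $\ell_\pm=2Dk^2+(1\pm\beta)W_\infty k^4$. Since inversion reverses operator inequalities, we find
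\begin{equation}
R_+\le R\le R_-,\qquad R_\pm=\int\frac{d^3k}{(2\pi)^3}\frac{Y^2}{\ell_\pm+\Omega^2/\ell_\mp}.
\label{eq:Rbounds}
\end{equation}
These bounds cover the whole crossover.

For $\omega\gg\Gamma_*$ the term with $D$ drops out. This limit can be taken under the integral, as the integrand is bounded by a constant times $1/(W_\infty k^4+|\Omega|)$. Using $\int_0^\infty z^6dz/(1+z^8)=\pi/[8\sin(\pi/8)]$, we obtain
\begin{equation}
R_\pm=\frac{(1\mp\beta)^{1/8}}{(1\pm\beta)^{7/8}}\,
\frac{\big\langle Y^2\,|1-xc_-/c_j|^{-1/4}\big\rangle}{16\pi\sin(\pi/8)\,W_\infty^{3/4}\,\omega^{1/4}} .
\end{equation}
The angular average is finite even for $c_j<c_-$. Furthermore, $\omega R\sim(\omega/\lambda)^{3/4}$ is small, which justifies treating the damping as a perturbation, while $R$ still exceeds the thermal contribution $\sim1/\lambda$. We conclude that
\begin{equation}
\Gamma_{1,2}\propto\omega^{7/4},\qquad\lambda^3\ll\omega/mc_+^2\ll\lambda .
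\end{equation}
This law does not depend on $D$. Its prefactor is fixed within a factor $(1+\beta)/(1-\beta)$. The bounds merge for weak interspecies coupling, where $\beta\sim\gamma^{5/2}$.

For a shear strain that is uniform in space, the streaming term is absent and the prefactor is known exactly for all $\gamma$. In that case Eq.\ \eqref{eq:I} applies with $h=4$ and $B=-i\omega$, since $\Phi$ still decays exponentially for $|\arg B|<\pi$. Hence, in the same window,
\begin{equation}
\eta(\omega)=\frac{T}{60\sqrt2\,\pi}\,\overline W_{2,4}^{\,-3/4}\,(-i\omega)^{-1/4}.
\end{equation}

\subsection{Slightly imbalanced gas}

Finally, we consider a small equilibrium polarization $P$, which restores Landau damping through Eq.\ \eqref{eq:odd}. A quasiparticle on branch $b$ with group velocity $v_b$ absorbs the soft spin phonon if the cosine of the angle between their momenta is $c_-/v_b$. For this process
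\begin{equation}
A_b=\frac12\left(\frac{2b-1}{\gamma}-1\right),\qquad F_b=mc_b^2+\frac{2mc_-^2E_b}{pv_b}.
\end{equation}
The golden rule gives the relaxation rate $B_Pk$, with
\begin{equation}
B_P=\frac{P^2}{4\pi\rho}\sum_bA_b^2\int_0^\infty\frac{p^2dp}{v_b}\left(\frac{\ve_pF_b}{E_b}\right)^2\left(-\frac{\partial N}{\partial E_b}\right).
\end{equation}

Since $B_P\sim\lambda P^2$, this rate balances $L$ at $k\sim|P|^{2/3}$. At that momentum it exceeds $2Dk^2$ provided that $|P|\gg\lambda^{3/4}$. The changes of $L$ itself vanish for $P\to0$. For $\lambda^{3/4}\ll|P|\ll1$ we can therefore use Eq.\ \eqref{eq:I} with $h=3$, which yields
\begin{equation}
\eta=\frac{T}{45\sqrt3\,\pi}\,B_P^{-1/3}\,\overline W_{2,3}^{\,-2/3}\propto n\,|P|^{-2/3}.
\end{equation}
The viscosity thus has a narrow peak at the balanced point. The peak saturates at the value in Eq.\ \eqref{eq:main1} for $|P|\ll\lambda^{3/4}$.

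\section{Conclusion}

We have extended the hydrodynamic theory of the balanced Bose mixture \cite{ASD} by calculating its shear viscosity, thermal conductivity, and second viscosities, and from these the damping of first and second sound. All of them are governed by spin phonons far below the thermal energy, whose Landau damping is forbidden by symmetry. This leads to a viscosity per particle that diverges in the dilute limit, to an $\omega^{7/4}$ damping law, and to a strong sensitivity to the polarization.

Our results are the leading terms, within kinetic theory, at fixed $T/gn$. We have not calculated the thermal contributions, which are of relative order $(na^3)^{1/4}$ and must be added for $T\gg gn$, in particular near the condensation temperature. Close to demixing, as in sodium, the requirement that $k_*$ be small compared with $mc_-$ and $T/c_-$ also becomes more restrictive. Since the quadratic regime needs very low frequencies, the $\omega^{7/4}$ law and the dependence on polarization appear to be the most accessible predictions, and we hope that they can be tested with large box-trapped mixtures.

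\end{document}
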